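# Optimal Directional Emission from a Microdisk Resonator with a Ring Defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a circular microdisk whose permittivity is weakly modulated, without gain or loss, in a thin ring away from the circumference. For any fixed number of isolated whispering-gallery doublets of a large disk, we prove that the modulation can be chosen so that (*i*) each doublet merges into a single traveling mode, and (*ii*) each of these modes has a prescribed far field and a prescribed quality factor $Q$, within stated limits. In particular, almost all of the output can be sent into one beam whose width scales as $M^{-1}$, where $M$ is the angular momentum. A straight defect gives $M^{-1/3}$. We also show that, to leading order, no lossless resonator of the same radius and $Q$ has a higher directivity. The results concern exact resonances of the two-dimensional Helmholtz equation.

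## I. Introduction

Microdisk lasers [1] owe their low thresholds to the weak leakage of whispering-gallery modes. Let $R$ be the radius of the disk, $n>1$ its refractive index, and $k_0$ the vacuum wave number. A wave with angular momentum $\nu k_0R$, where $\nu>1$, can escape only by tunneling. With exponential accuracy its quality factor is

$$
\ln Q=2k_0R\,s(\nu),\qquad s(\nu)=\nu\ln\!\left(\nu+\sqrt{\nu^2-1}\right)-\sqrt{\nu^2-1}. \tag{1}
$$

The best confined modes have angular momenta $\pm M$ with $M\approx nk_0R$. Their emission is weak and has no preferred direction. A standard measure of directionality is the directivity $D$, the ratio of the peak far-field intensity to its angular average. Three ways of increasing it are relevant here.

(*i*) A defect can be placed inside the disk. Apalkov and Raikh [2] showed within diffraction theory that a straight defect produces a Lorentzian beam, with a full width at half maximum (FWHM) of about $3.35\,n/M^{1/3}$. An air hole gives a beam of about $57^\circ$ [3]. A point scatterer near the focus of the disk gives $D\approx13$ and $Q\approx10^5$ at $k_0R\approx12.5$, but leaves one mode of each doublet unchanged [4].

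(*ii*) The resonator can be reshaped. Examples are the limaçon [5], the notched ellipse, whose main lobe is about $6^\circ$ wide [6], and transformation cavities [7]. Asymmetric hollow resonators with a divergence of about $20^\circ$ were reported recently [8].

(*iii*) Weak angular harmonics can be added to the boundary. They transfer light to lower angular momenta and can change the far field completely [9–11]. The work closest to ours is that of Kraft and Wiersig [12], who used perturbation theory to find a boundary deformation from a given far field.

To our knowledge, none of these schemes has been shown to put nearly the entire output into a diffraction-limited beam, or to be optimal. For antennas, the limit on $D$ at a given size and $Q$ goes back to Chu and Harrington [13], and superdirective dielectric antennas with an external feed have been designed [14]. The currents in an eigenmode, however, cannot be chosen at will.

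In this paper we show that a circular microdisk with a weak *ring* defect reaches the antenna limit. The ring acts as a hologram that converts the circulating wave into the desired beam. We also tune each doublet to an exceptional point, so that its only eigenmode circulates in one sense. This mechanism of chirality is known from Refs. [15,16].

To state the result, we set $R=1$ and consider outgoing solutions of

$$
\nabla^2u+z^2\epsilon u=0,\qquad 
\epsilon=\begin{cases}n^2+V(\rho,\phi),&\rho<1,\\ 1,&\rho>1,\end{cases} \tag{2}
$$

with $u$ and $\nabla u$ continuous (TM polarization). The quality factor is $\mathrm{Re}\,z/(2|\mathrm{Im}\,z|)$. The defect $V$ is real and vanishes outside the ring $1-r_0-w<\rho<1-r_0$, where $0<w\le r_0\le1/4$.

Let $J_m$ and $H_m$ be the Bessel and outgoing Hankel functions of order $|m|$. The resonances of the perfect disk are the zeros of

$$
\Lambda_m(z)=nz\frac{J_m'(nz)}{J_m(nz)}-y_m(z),\qquad y_m(z)=z\frac{H_m'(z)}{H_m(z)} . \tag{3}
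$$

We label a doublet by $(M,x)$, where $x=k_0R$ is a real root of $\mathrm{Re}\,\Lambda_M(x)=0$, and define

$$
Q_m=\frac{\pi}{4}(n^2-1)\,x^2|H_m(x)|^2 . \tag{4}
$$

For a well confined doublet, $Q_M$ is the quality factor in the absence of the defect.

Fix $n$ and an integer $K$. Take $K$ doublets $(M_j,x_j)$ of any radial orders, with all $x_j$ sufficiently large. Let $P$ be a number such that, for all $j$, all $i\ne j$ and all $m\neq\pm M_j$,

$$
P\ge\max\left\{nx_j,\ \frac1w,\ e^{nx_jr_0^{3/2}},\ \frac1{|x_i-x_j|},\ \frac1{|\Lambda_m(x_j)|}\right\}. \tag{5}
$$

The exponential accounts for tunneling from the mode to the defect, as in Ref. [2]. The last two entries measure how well the doublets are isolated.

**Main result.** *There is an exponent $p$, depending only on $K$, with the following property. For each doublet separately, choose a pattern $f$ and a number $Q$ such that*

$$
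f(\psi)=\sum_{|m|\le L}f_me^{im\psi},\qquad \sum_m|f_m|^2=1,\qquad P^{p}Q_L\le Q\le P^{-p}Q_M . \tag{6}
$$

*Then there is a single real ring defect, with $|V|\le1/P$, for which each doublet merges into one resonance with one eigenfunction. This resonance lies within $1/P$ of $x$ and has quality factor $Q[1+O(1/P)]$. Its far-field amplitude is proportional to $f(\psi)+O(1/P)$, uniformly in the angle $\psi$.*

For almost every $n$, we show that all fundamental (lowest radial order) doublets with large $M$ are isolated by gaps of at least $M^{-3}$. For $K$ consecutive such doublets and $r_0=O(M^{-2/3})$, $P$ is therefore a power of $M$. This allows a ring that lies many wavelengths from the boundary and is much thinner than a wavelength.

Equal coefficients $f_m$ give the intensity

$$
I(\psi)=\frac{\sin^2[(L+\frac12)\psi]}{(2L+1)\sin^2(\psi/2)},\qquad D=2L+1,\qquad \mathrm{FWHM}\approx\frac{2.78}{L}. \tag{7}
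$$

The main lobe carries 90% of the power, and the fraction outside $|\psi|\le\Delta$ is at most $2/(\pi L\Delta)$. For $L=\lfloor x\rfloor$ we have $Q_L\sim x^{4/3}$. Thus all $K$ doublets can emit into the same beam of width $2.78\,n/M$, with $Q$ anywhere between a power of $M$ and $P^{-p}Q_M$.

Larger $L$ gives narrower beams at the cost of a larger $Q$. If $Q$ is given by Eq. (1) with $1<\nu<n$, then Eq. (6) admits $L=\nu x[1+o(1)]$, so that

$$
D=2\nu k_0R\,[1+o(1)]. \tag{8}
$$

We will show that no lossless resonator of radius $R$ with this $Q$ exceeds Eq. (8). The same holds with $\nu=1$ when $Q$ is a high power of $k_0R$.

Section II contains the construction and the proof of optimality. Section III treats the isolation condition, the limitations of the result, and numerical estimates.

## II. Angular Distribution of the Emitted Light

We omit the index $j$ when discussing a single doublet, and put $q=nx$. The symbol $O^*(a)$ denotes a quantity whose modulus or norm is at most $P^Ca$, where $C$ depends only on $K$, and in particular not on $p$. Constants that depend on $n$ are absorbed by taking $x$ large. Define

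$$
\eta=P^{-p/2},\qquad \alpha^2=\frac{\pi(n^2-1)x^2}{4Q}.
$$

Then Eq. (6) becomes

$$
\alpha|H_L(x)|\le\eta,\qquad |H_M(x)|^{-1}\le\eta\alpha . \tag{9}
$$

We choose $p$ at the end, so that every $O^*(\eta)$ below is smaller than the required inverse power of $P$.

We need several properties of Hankel functions [17]. For real $x$, Nicholson's formula shows that $|H_m(x)|$ increases with $|m|$ and decreases with $x$. Together with the Wronskian, this gives

$$
\mathrm{Re}\,y_m(x)<0,\qquad \mathrm{Im}\,y_m(x)=-\mathrm{Im}\,\Lambda_m(x)=\frac{2}{\pi|H_m(x)|^2}. \tag{10}
$$

Since $|H_0|^2\approx2/(\pi x)$, Eq. (9) implies $\alpha=O^*(\eta)$ and $L<M$. Also $M<q$, because $J_M'/J_M$ is positive on $(0,M]$.

In a strip $|\mathrm{Im}\,z|\le c$, with $c$ a small constant and $\mathrm{Re}\,z$ large, we have for every $m$

$$
\big|y_m(z)+|m|\big|\le2|z| . \tag{11}
$$

To see this, take $m\ge1$ and write $y_m+m=zt_m$, where $t_m=H_{m-1}/H_m$. On the real axis $|t_m|\le1$. For $m\le3|z|$, the equation $t_m'=-1+(2m-1)t_m/z-t_m^2$ has bounded coefficients, so $|t_m|\le2$ in the strip. The recurrence $1/t_{m+1}=2m/z-t_m$ extends this to larger $m$. For $m=0$ we have $y_0\approx iz$.

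In a narrower strip, Eq. (11) gives, uniformly in $m$,

$$
y_m',\ y_m''=O(|z|),\qquad |H_m(z)|=|H_m(|z|)|\,e^{O(|\mathrm{Im}\,z|)} . \tag{12}
$$

The first estimate follows from Cauchy's formula, and the second from integrating the logarithmic derivative of $z^{|m|}H_m$. Finally, Bessel's equation yields

$$
z\Lambda_m'=-(n^2-1)z^2-\Lambda_m(\Lambda_m+2y_m). \tag{13}
$$

Since $\Lambda_M(x)=O^*(\eta)$, we have $\Lambda_M'(x)=-(n^2-1)x+O^*(\eta)$.

*Reduction to the doublet.* Let $u_m$ be the Fourier coefficients of $u$ on the circle $\rho=1$. Outside the disk, $u=\sum u_me^{im\phi}H_m(z\rho)/H_m(z)$. The far-field amplitude is therefore

$$
F(\psi)=\sum_mF_me^{im\psi},\qquad F_m=\frac{u_m}{i^{|m|}H_m(z)} . \tag{14}
$$

Equation (2) with the outgoing condition is equivalent to $\mathcal W(u,g)=0$ for all $g$, where

$$
\mathcal W(u,g)=\frac1{2\pi}\int_{\rho<1}\!\left(\nabla u\cdot\nabla g-z^2\epsilon\,ug\right)d^2r-\sum_my_m(z)\,u_mg_{-m}. \tag{15}
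$$

This bilinear form is symmetric. We use the norm $\|u\|^2=\int_{\rho<1}(|\nabla u|^2+|u|^2)\,d^2r$, and write $\mathcal W_0$ for the form at $V=0$, $z=x$. Introduce

$$
\mathcal E(\rho)=\frac{J_M(q\rho)}{J_M(q)},\qquad \mathcal E_\pm=\mathcal E\,e^{\pm iM\phi},\qquad 
\chi_m(\rho)=\frac{J_m(q\rho)}{qJ_m'(q)-y_m(x)J_m(q)}\quad(|m|<M).
$$

Green's formula gives

$$
\mathcal W_0(u,\mathcal E_\pm)=\Lambda_M(x)\,u_{\mp M},\qquad \mathcal W_0(u,\chi_me^{-im\phi})=u_m . \tag{16}
$$

Let $X$ be the space of functions with $u_{\pm M}=0$. We claim that $\mathcal W_0$ has an inverse of norm $O^*(1)$ on $X$. We use a known result [18]: the Helmholtz problem in a disk with the absorbing condition $\partial_\rho u=iqu$ is uniquely solvable, and its solution operator, acting on sources in the dual norm, is bounded by a power of $q$. There are three cases.

- For $|m|<2q$ and $m\neq\pm M$, replacing $iq$ by $y_m$ is a rank-one change. It multiplies the boundary value by $1+(y_m-iq)/\Lambda_m=O^*(1)$, and so amounts to adding a boundary source of size $O^*(1)$.
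- For $m=\pm M$, we subtract a multiple of $\mathcal E_\pm$ from the solution of the absorbing problem. The functions $\mathcal E_\pm$ and $\chi_me^{-im\phi}$ solve that problem with boundary sources $O^*(1)$, so their norms are $O^*(1)$.
- For $|m|\ge2q$, Eq. (10) gives $\mathrm{Re}\,\mathcal W_0(u,\bar u)\ge\frac{3}{8\pi}\int|\nabla u|^2d^2r$.

This proves the claim.

By Eq. (12), $\mathcal W-\mathcal W_0=O^*(\sup|V|+|z-x|)$. Hence $\mathcal W$ remains invertible on $X$ in a region $\sup|V|+|z-x|\le P^{-C_1}$. In this region there are unique functions $u^\pm\in\mathcal E_\pm+X$ such that $\mathcal W(u^\pm,g)=0$ for all $g\in X$. They are analytic in $V$ and $z$ and have norm $O^*(1)$. By Cauchy's formula, their derivatives of any fixed order are $O^*(1)$ in a region half as large.

Every mode in this frequency range is a combination of $u^+$ and $u^-$. Put

$$
A=\mathcal W(u^-,u^-),\qquad B=\mathcal W(u^+,u^+),\qquad G=\mathcal W(u^+,u^-).
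$$

The resonances are exactly the zeros of $G^2-AB$. At $V=0$ we have $A=B=0$ and $G=\Lambda_M(z)$.

We seek a mode $u=u^++\xi u^-$, and impose for each doublet

$$
G+\xi A=0,\qquad B+\xi G=0,\qquad B'+2\xi G'+\xi^2A'=0, \tag{17}
$$

$$
u_m=\alpha\,i^{|m|}f_mH_m(z)\qquad(|m|<M). \tag{18}
$$

Here primes denote $\partial/\partial z$, and $f_m=0$ for $|m|>L$. The first two equations in (17) say that $u$ is a mode. They imply $(G^2-AB)'=-A(B'+2\xi G'+\xi^2A')$, so the third makes the resonance a double zero. Equation (18) fixes the far field.

*Independent control of the harmonics.* We take the defect in the form

$$
V=\sum_{l\ge1}\left[V_l(\rho)e^{-il\phi}+\mathrm{c.c.}\right].
$$

Set $\chi_{-M}=\mathcal E$, and define for each doublet the moments

$$
\mu_m=x^2\int V_{M-m}(\rho)\,\mathcal E(\rho)\chi_m(\rho)\,\rho\,d\rho,\qquad -M\le m<M . \tag{19}
$$

By Eq. (16), to first order in $V$ and $z-x$,

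$$
u^+_m=\mu_m\ \ (|m|<M),\qquad B=-\mu_{-M},\qquad G=\Lambda_M(x)+\Lambda_M'(x)(z-x). \tag{20}
$$

Only positive $l=M-m$ occur in Eq. (19), so the reality of $V$ imposes no constraint on the moments.

We now show that the moments of all $K$ doublets can be prescribed at once, with

$$
\sup|V|=O^*(\max|\mu|). \tag{21}
$$

For a given $l$ there are at most $K$ conditions on $V_l$. They prescribe its integrals against the products $\Phi_j=\mathcal E^{(j)}\chi^{(j)}_{M_j-l}$. We choose $V_l$ to be a combination of the $\bar\Phi_j$ on the ring. Since at most $2P$ values of $l$ occur, it suffices to show that the $\Phi_j$ and the inverse of their Gram matrix are $O^*(1)$.

Up to a constant phase, each factor of $\Phi_j$ is a real solution $g$ of Bessel's equation. At $\rho=1$, the pair $(g,g')$ is $(1,\mathrm{Re}\,y_M)$ or, up to that phase, $(1/\Lambda_m,\,1+y_m/\Lambda_m)$. Its length lies between $P^{-C}$ and $P^C$.

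The same is true throughout the ring. In the variable $t=\ln\rho$ the equation is $g_{tt}+\omega g=0$, with $\omega=q^2\rho^2-m^2$ monotonic. Where $\omega\ge0$, the logarithmic derivative of $g_t^2+(1+\omega)g^2$ is bounded by $1+\omega_t/(1+\omega)$, so this quantity changes by a factor $O(q^2)$. Where $\omega<0$, we have $|\omega|\le4q^2r_0$ on an interval of length at most $4r_0$. The growth or decay there is at most $O^*(1)\exp(8qr_0^{3/2})$, which is $O^*(1)$ by Eq. (5). We may therefore normalize each factor to have real data $(g,g')$ of unit length at $\rho_0=1-r_0$.

Consider $\Phi=\sum a_j\Phi_j$ with real $a_j$ and $\sum a_j^2=1$. Complex coefficients are handled by separating real and imaginary parts. By Bessel's equation, each derivative $\Phi^{(r)}(\rho_0)$ is a polynomial in the $a_j$, the $q_j$, the Bessel orders, the data $(g,g')$, and $1/\rho_0$. By Hilbert's basis theorem, all these polynomials lie in the ideal generated by those with $r\le N$, for some $N$ depending only on $K$. Hence

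$$
\Sigma=\sum_{r=0}^{N}\big[\Phi^{(r)}(\rho_0)\big]^2
$$

can vanish only if $\Phi$, continued analytically, vanishes for all $\rho>0$. But as $\rho\to\infty$,

$$
\rho\,\Phi_j=b_j\cos(2q_j\rho+\varphi_j)+\text{const}+o(1),\qquad b_j\ne0 .
$$

The frequencies $2q_j$ are distinct and positive, so $\Sigma>0$. This argument holds for arbitrary real orders and arbitrary unit data.

Now minimize $\Sigma$ over all unit data and unit vectors $a$, and over $1/2\le\rho_0\le1$, orders in $[0,P]$, and $q_j\in[1,P]$ with $|q_i-q_j|\ge1/P$. This set is compact, so the minimum is positive. By the Tarski–Seidenberg theorem, the minimum is a semialgebraic function of $P$. A positive semialgebraic function is asymptotic to a constant times a power of its argument [19]. Thus $\Sigma\ge P^{-C}$.

On an interval of length $h\le w$ ending at $\rho_0$, the degree-$N$ Taylor polynomial of $\Phi$ has $L^2$ norm at least $P^{-C}h^{N+1/2}$. The remainder has norm $O^*(h^{N+3/2})$. Taking $h$ to be a sufficiently high inverse power of $P$, we obtain $\int\Phi^2\rho\,d\rho\ge P^{-C'}$ over the ring. This bounds the inverse Gram matrix and proves Eq. (21).

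*Exact solution.* Collect the unknowns $\mu_m$, $z-x$ and $\xi$ of all the doublets into a vector $Z$, with the maximum norm. The defect just constructed is a real-linear function of $Z$. Apart from terms with coefficients $O^*(\eta)$, the linear parts of Eqs. (17) and (18) are, by Eq. (20),

$$
\Lambda_M'(x)(z-x),\qquad -\mu_{-M},\qquad 2\Lambda_M'(x)\,\xi+(\text{terms linear in }V),\qquad \mu_m .
$$

This system is triangular, and its inverse is $O^*(1)$. The constant terms are $O^*(\eta)$ by Eq. (9). The full equations therefore take the form

$$
Z=Z_0+\mathcal N(Z),\qquad Z_0=O^*(\eta),\qquad \mathcal N(0)=0, \tag{22}
$$

where $\mathcal N$ has Lipschitz constant $O^*(\eta+\delta)$ on the ball $|Z|\le\delta$. For large $p$, the right-hand side is a contraction of the ball $|Z|\le2|Z_0|$. Its fixed point solves Eqs. (17) and (18) exactly, for all the doublets, with

$$
V,\quad z-x,\quad \xi,\quad u-\mathcal E_+\ =\ O^*(\eta). \tag{23}
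$$

Comparing $G^2-AB$ with $\Lambda_M^2$ by Rouché's theorem, we find exactly two zeros in $|z-x|<\frac14P^{-C_1}$. The double zero constructed above accounts for both.

By Eqs. (14) and (18), $F_m=\alpha f_m$ exactly for $|m|<M$. The modulus $|H_m|$ increases with $|m|$, and does so geometrically for $|m|>2x$. By Eq. (12) and the Cauchy–Schwarz inequality, the remaining harmonics add up to $O^*(1/|H_M|)$. Equation (9) then gives

$$
F(\psi)=\alpha\,[f(\psi)+O^*(\eta)]. \tag{24}
$$

*Quality factor.* Write $z=x_*-i\gamma$. Then

$$
\mathrm{Im}\,y_m(z)=\frac{2}{\pi|H_m(x_*)|^2}-\gamma\,\tilde y_m ,
$$

where $\tilde y_m$ is the average of $\mathrm{Re}\,y_m'$ over the segment from $x_*$ to $z$. Subtract from $\mathcal W(\bar u,g)$ the complex conjugate of $\mathcal W(u,\bar g)=0$. Since $\epsilon$ is real, we obtain for every $g$

$$
\frac i2\,\mathcal W(\bar u,g)=\frac2\pi\sum_m\frac{\overline{u_m}\,g_m}{|H_m(x_*)|^2}-\gamma E(g), \tag{25}
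$$

$$
E(g)=\frac{x_*}{\pi}\int_{\rho<1}\epsilon\,\bar ug\,d^2r+\sum_m\tilde y_m\overline{u_m}\,g_m .
$$

For $g=u$ the left-hand side vanishes, because $\mathcal W$ is symmetric. The sum in Eq. (25) equals $\alpha^2[1+O^*(\eta)]$. By Eq. (23), up to $O^*(\eta)$,

$$
E(u)=-\mathrm{Re}\,\partial_z\mathcal W(\mathcal E_+,\mathcal E_-)\big|_{V=0,\,z=x}=-\mathrm{Re}\,\Lambda_M'(x)=(n^2-1)x .
$$

Therefore

$$
\gamma=\frac{2\alpha^2}{\pi(n^2-1)x}\,[1+O^*(\eta)],\qquad \frac{x_*}{2\gamma}=Q\,[1+O^*(\eta)]. \tag{26}
$$

*Absence of a second mode.* A double zero could still carry two eigenfunctions, and the second would radiate differently. To exclude this, define at $z=x$

$$
S_m=(-1)^m\,\frac{\overline{H_m\Lambda_m}}{H_m\Lambda_m},\qquad \beta=\sum_{|m|\le L}S_m\,\overline{f_m}\,\overline{f_{-m}} . \tag{27}
$$

If $J_m(q)=0$, we set $1/\Lambda_m=0$ and $\bar\Lambda_m/\Lambda_m=1$.

Under a real shift $f_0\to f_0+\tau$ we have $\beta(\tau)+\beta(-\tau)-2\beta(0)=2S_0\tau^2$. One of the three shifts $\tau=0,\pm1/P$ therefore gives $|\beta|\ge1/(2P^2)$. We make this shift before constructing the defect. It accounts for the errors $O(1/P)$ in the main result.

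Suppose that there are two eigenfunctions. Then $\tilde u=u^-+\bar\xi u^+$ is a mode. The difference $v=\tilde u-\bar u$ lies in $X$ and satisfies $\mathcal W(v,g)=-\mathcal W(\bar u,g)$. By Eqs. (25) and (26), the right-hand side is $O^*(\alpha)\|g\|$, so $v=O^*(\alpha)$.

Now take $g=\chi_me^{-im\phi}$ with $|m|\le L$. Its only boundary coefficient is $g_{-m}=1/\Lambda_m$. Equations (10), (16) and (25) give

$$
v_m=\frac{\bar\Lambda_m-\Lambda_m}{\Lambda_m}\,\overline{u_{-m}}+O^*(\eta\alpha),\qquad\text{so that}\qquad 
\tilde u_m=\frac{\bar\Lambda_m}{\Lambda_m}\,\overline{u_{-m}}+O^*(\eta\alpha). \tag{28}
$$

Finally, take $g=\tilde u$ in Eq. (25). The left-hand side vanishes. Also $E(\tilde u)=O^*(\eta)$, since $u$ and $\tilde u$ are close to different angular harmonics. By Eqs. (18) and (28), the sum equals $\alpha^2[\beta+O^*(\eta)]$. Since $\gamma=O^*(\alpha^2)$, we find $\beta=O^*(\eta)$, which is a contradiction for large $p$. This completes the proof of the main result.

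*Optimality.* We adapt Chu's stored-energy argument [13] to a resonance. Let $\epsilon\ge0$ be any bounded real function in $\rho<1$, with $\epsilon=1$ outside. Consider a mode at $z=x-i\gamma$, with $x\to\infty$, $Q/x\to\infty$, and $\ln Q\le2x\,s(\nu)+o(x)$ for some $\nu\ge1$. Normalize it by $\sum|F_m|^2=1$.

Equation (25) holds for this mode. We set $g=u$, drop the nonnegative volume term, and use Eqs. (12) and (14). The result is

$$
\sum_m\tilde y_m|u_m|^2\le\frac{\text{const}}{\gamma}.
$$

The terms with $|H_m(|z|)|\le1$ contribute $O(x)$. For all other terms $(|m|-x)/x^{1/3}\to\infty$, and the Debye expansion [17] applies:

$$
y_m'(z)=\frac{z}{\sqrt{m^2-z^2}}\,[1+o(1)]. \tag{29}
$$

These terms therefore have $\tilde y_m\ge x/(2|m|)$. For any fixed $\nu'>\nu$ it follows that

$$
\sum_{|m|>\nu'x}\frac{x}{|m|}\,|F_m|^2|H_m(|z|)|^2\le\text{const}\cdot Q .
$$

At $|m|\approx\nu'x$ we have $\ln|H_m|=x\,s(\nu')+O(\ln x)$, and $|H_m|$ grows geometrically from there on. The Cauchy–Schwarz inequality gives

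$$
\sum_{|m|>\nu'x}|F_m|\le\exp\{-x[s(\nu')-s(\nu)]+o(x)\}. \tag{30}
$$

Thus $D=\max|F|^2\le2\nu'x+1+o(1)$. Since $\nu'>\nu$ is arbitrary, Eq. (8) cannot be exceeded.

Equation (30) says more than this. Up to an exponentially small error, the far field of any such resonator is a trigonometric polynomial of degree at most $\nu'x$. The ring defect realizes every trigonometric polynomial up to degree $\nu x[1-o(1)]$. For example, choosing $f_m$ to be a discrete prolate sequence [20] asymptotically maximizes the power in a given narrow cone.

## III. Conclusion

We first examine the assumptions behind the result.

(*a*) Equation (5) requires isolated doublets. Let $n$ range over a compact interval in $(1,\infty)$, and follow the fundamental doublet with angular momentum $M$. Let $j_M$ be the first zero of $J_M$. Near this zero, $qJ_M'/J_M\approx-M/(j_M-q)$, while $y_M\approx-M\sqrt{n^2-1}/n$. Hence

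$$
q=j_M-\frac{n}{\sqrt{n^2-1}}+o(1).
$$

The spacing in $x$ between consecutive doublets thus tends to $1/n$. It remains to bound $|\Lambda_m(x)|$ from below for $m\ge0$, $m\ne M$. For $m\ge2q$ we have $\mathrm{Re}\,\Lambda_m\ge\sqrt{m^2-q^2}>1$, so only $O(M)$ values of $m$ matter.

Put $h_m=xy_m'(x)$ and $\vartheta=d\ln q/d\ln n$. Along the doublet, Bessel's equation gives

$$
\frac{d\Lambda_m}{d\ln n}=h_m-\vartheta\left[(n^2-1)x^2+\Lambda_m(\Lambda_m+2y_m)\right]. \tag{31}
$$

For $m=M$ the real part vanishes. Therefore $\vartheta(n^2-1)x^2=\mathrm{Re}\,h_M+o(1)$, and $\vartheta$ is positive and $O(1/M)$. As $n$ increases, $x$ decreases, and $q$ increases by $O(1)$ in total. Each $\Lambda_m$ thus has $O(1)$ poles.

We need only consider those $n$ for which $|\mathrm{Im}\,\Lambda_m|\le1/M$. By Eq. (10) they form an interval, on which Eq. (29) gives $h_m\approx x^2/\sqrt{m^2-x^2}$. When $m/x$ stays away from 1, the Debye correction to this value is a smooth function of $m/x$ plus $O(1/x)$. Hence $\mathrm{Re}(h_m-h_M)$ has the sign of $M-m$ and is bounded away from zero.

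Whenever also $|\mathrm{Re}\,\Lambda_m|\le1/M$, the real part of Eq. (31) equals $\mathrm{Re}(h_m-h_M)+o(1)$. So $\mathrm{Re}\,\Lambda_m$ crosses this band at most once between consecutive poles, at a speed bounded from below. The set of $n$ with $|\Lambda_m|<M^{-3}$ therefore has measure $O(M^{-3})$. The union over $m$ has measure $O(M^{-2})$, which is summable in $M$. By the Borel–Cantelli lemma, for almost every $n$ and all large $M$, we have $|\Lambda_m|\ge M^{-3}$ for every $m\ne\pm M$.

(*b*) The model is two-dimensional and scalar, and it neglects absorption and roughness. The exponent $p$ and the minimal size of the disk have not been computed. The proof therefore does not certify a particular small device. The range $\nu>1$ requires an exponentially large $Q$, and in practice will be cut off by absorption.

(*c*) Unlike the straight defect of Ref. [2], the ring is tailored to $K$ chosen doublets, and we make no claim about the other modes. The result also concerns eigenmodes only. At an exceptional point, an initial excitation circulating in the opposite sense produces a transient with a different pattern.

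To illustrate the size of the improvement, we evaluate Eq. (7) at $L=M/n$ for the four examples of Ref. [2]. These numbers are values of the asymptotic formulas and are subject to (*b*).

| $n$ | $M$ | FWHM, straight defect [2] | FWHM, Eq. (7) |
|---|---|---|---|
| 2.5 | 70 | $116^\circ$ | $5.7^\circ$ |
| 3.1 | 300 | $89^\circ$ | $1.6^\circ$ |
| 2.8 | 600 | $64^\circ$ | $0.74^\circ$ |
| 1.8 | 1000 | $34^\circ$ | $0.29^\circ$ |

The defect has a simple physical meaning. For a single doublet, the leading term of Eq. (22) gives, on the ring,

$$
V=\frac{2\alpha}{x^2}\,\mathrm{Re}\sum_{|m|\le L}\frac{i^{|m|}f_mH_m(x)\,\mathcal E(\rho)\,\overline{\chi_m(\rho)}}{\int_{\rm ring}|\mathcal E\chi_m|^2\rho\,d\rho}\;e^{-i(M-m)\phi}. \tag{32}
$$

This is the interference pattern of the whispering-gallery wave with the desired beam, corrected for refraction and multiple reflection at the boundary. A weaker harmonic with $l=2M$ cancels the backscattering in one direction.

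Time reversal explains why a traveling wave is needed. The function $\Lambda_m\chi_m$ is real. For a standing wave and any real defect, the first-order amplitudes therefore obey $F_m=S_m\overline{F_{-m}}$. Suppose that only the harmonics $|m|\le L$ contribute. Choosing $\sigma$ so that $e^{i\sigma}F(\psi)>0$, we have $2|F(\psi)|=\sum F_me^{im\psi}(e^{i\sigma}+e^{-i\sigma}\bar S_m)$. The Cauchy–Schwarz inequality then gives

$$
D\le\frac12\Big(2L+1+\Big|\sum_{|m|\le L}S_m\Big|\Big). \tag{33}
$$

For $L\le x$ the last sum is $o(x)$. Indeed, away from $|m|=x$ the Debye formulas give

$$
S_m\approx(-1)^me^{-2i\theta}\,\frac{r-e^{2i\Theta}}{1-re^{2i\Theta}},
$$

where $r<1$ is the Fresnel coefficient, and $\theta$ and $\Theta$ are the phases of $H_m(x)$ and $J_m(q)$. Expand in powers of $e^{2i\Theta}$. The phase of the $k$th term has second derivative $2k(q^2-m^2)^{-1/2}-2(x^2-m^2)^{-1/2}$ with respect to $m$. This vanishes for at most one value of $|m|$, so each term sums to $o(x)$ by van der Corput's lemma.

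Thus, to first order in the defect, a standing wave that radiates through the channels $|m|\le k_0R$ has $D\le k_0R[1+o(1)]$, whatever the shape of the defect. The traveling mode constructed here reaches twice this value with the same channels, and meets the bound for arbitrary lossless resonators.
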